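# A short proof of the Akian–Gaubert–Lemmens theorem on convex monotone dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akian, Gaubert and Lemmens proved that the tangentially stable fixed points of a convex monotone map form an inf-semilattice isomorphic to a convex one. They also proved that tangentially stable periods divide the cyclicity of the critical graph, and gave a criterion for global convergence. We prove all of these statements with five short lemmas. The only outside inputs are basic facts about subgradients and the classical Perron–Frobenius theory of matrices.

## 1. The theorem and what is new

Let $D\subseteq\mathbb R^n$ be open and convex. Let $f:D\to D$ be *convex* (each coordinate is convex) and *monotone* ($x\le y$ implies $f(x)\le f(y)$). Inequalities, the minimum $x\wedge y$ and the positive part $x^+$ are coordinatewise, and $\mathbf 1=(1,\dots,1)$. The set $D$ is *downward* if $y\le x\in D$ implies $y\in D$. Put

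$$f'_x(u)=\lim_{\varepsilon\downarrow0}\frac{f(x+\varepsilon u)-f(x)}{\varepsilon},\qquad \partial f(x)=\{P: f(y)-f(x)\ge P(y-x)\text{ for all }y\in D\}.$$

A fixed point $v$ is *tangentially stable*, or *t-stable*, if every orbit of $f'_v$ is bounded above. Let $E_t$ be the set of these points. A point of period $p$ is t-stable if it is a t-stable fixed point of $f^p$.

A nonnegative matrix $P$ is *stable* if its powers are bounded. Its graph has an arc $i\to j$ when $P_{ij}>0$, and its *classes* are the strongly connected components. For stable $P$, a class $K$ and its nodes are *critical* if the block $P_{KK}$ has spectral radius $\rho(P_{KK})=1$. Let $G^c(P)$ be the subgraph induced on the critical nodes.

For $v\in E_t$, every $P\in\partial f(v)$ is nonnegative and stable (see §2). The *critical graph* is

$$G(v)=\bigcup_{P\in\partial f(v)}G^c(P).$$

The *cyclicity* of a strongly connected graph is the gcd of its cycle lengths. The cyclicity of $G(v)$ is the lcm of those of its strongly connected components, and is $1$ if $G(v)$ is empty.

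**Theorem** (Akian–Gaubert–Lemmens [2]). *In (I)–(III), assume that $E_t\neq\emptyset$.*

**(I) Uniqueness.** *The graph $G=G(v)$ does not depend on $v\in E_t$. Write $C$ for its node set and $c$ for its cyclicity. Let $S$ meet every strongly connected component of $G$. If $v\in E_t$, $f(y)\le y$ and $v\le y$ on $S$, then $v\le y$. In particular, t-stable fixed points that agree on $S$ are equal, and there is only one if $C=\emptyset$.*

**(II) Structure.** *Let $D$ be downward. For $x,y\in E_t$, the limit $x\wedge_f y=\lim_k f^k(x\wedge y)$ exists and is the infimum of $x$ and $y$ in $E_t$. The restriction $r(x)=x_C$ is an isomorphism from $(E_t,\wedge_f)$ onto a convex inf-subsemilattice of $(\mathbb R^C,\wedge)$.*

**(III) Periods.** *The period of every t-stable periodic point divides $c$. In particular, it is the order of a permutation on $n$ letters.*

**(IV) Convergence.** *Let $D=\mathbb R^n$ and let $f$ have a fixed point. Suppose that the recession map $\hat f(u)=\lim_{\lambda\to\infty}f(\lambda u)/\lambda$ is finite and has all its orbits bounded above. Then every fixed point is t-stable, and every orbit of $f$ converges to a Lyapunov stable periodic orbit whose period divides $c$.*

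### Previous proofs

The four parts are, respectively, Lemmas 5.1–5.2 with Theorem 5.3, Theorem 7.2, Theorem 8.6 and Theorem 9.3 of [2]. The case of maps that are nonexpansive in the sup-norm is due to Akian and Gaubert [1]. They extended results of Lanery, Romanovsky, and Schweitzer and Federgruen on Markov decision processes; see [1, §1.2] for that history.

Related later work treats other classes of maps, such as subhomogeneous type K maps [7] and max-equations on graphs [6]. I know of no proof of the Theorem in full generality other than the one in [2].

### What is new

The contribution is the proof. It makes the following replacements.

| Part | Used in [2] | Used here |
|---|---|---|
| (I) | Rothblum's index theorem [11], a four-block normal form, and a nonlinear eigenvector obtained from Brouwer's theorem | A telescoping sum (Lemma 1) |
| (II) | A triangular decomposition of the derivative, the nonlinear Collatz–Wielandt theorem [8], and separate estimates for minima and convex combinations | A set of "barriers" that is visibly convex and closed under minima, and one induction (Lemma 3) |
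| (III) | A structure theory of positively homogeneous maps, and the identity $G^c(f^k)=G^c(f)^k$, proved by reduction to a theorem of [1] | Convergence on $C$ (Lemma 4) and comparison of periodic sequences (Lemma 5) |
| (IV) | Part (III), the construction of a polyhedral norm, and the convergence theorem for nonexpansive maps in such norms [9] | The same two lemmas |

None of the results in the middle column is used here, either by citation or by reproving it. The proof also gives slightly more. Part (III) does not need the downward hypothesis made in [2], and Lemma 4 applies to every bounded orbit, stable or not.

Several ideas are borrowed.

- From [1, 2] come the transfer of subgradient rows in Lemma 2, the limit map $f^\omega$, the splitting of coordinates in Lemma 3, and the use of a single matrix realising $G$ in Lemma 4.
- The weights that produce this matrix follow the usual construction of a stationary policy from state–action frequencies [5].
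- Viewing a periodic orbit as a fixed point on $D^p$ is standard.
- Comparing upper and lower limits, as in the proof of (IV), is the method of Barles and Perthame [3].

## 2. Textbook facts

**Convexity** [10, §§10, 23]. The map $f$ is locally Lipschitz. A matrix $P$ lies in $\partial f(x)$ exactly when each row $P_i$ lies in the nonempty convex set $\partial f_i(x)$. Thus rows can be chosen independently. The map $f'_x$ is subadditive and positively homogeneous, and

$$Pu\le f'_x(u)\le f(x+u)-f(x)\qquad(P\in\partial f(x)),\tag{1}$$

where the second inequality requires $x+u\in D$. For each $u$, some $P\in\partial f(x)$ satisfies $Pu=f'_x(u)$.

Since $f$ is monotone, so is $f'_x$. Taking $u\le0$ in (1) then shows that $P\ge0$. The iterates of $f$ are convex and monotone. Directional derivatives of locally Lipschitz maps obey the chain rule, so $(f^k)'_v=(f'_v)^k$ at a fixed point $v$. At such a point, induction also gives

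$$f^k(x)-v\ge P^k(x-v)\qquad(P\in\partial f(v),\ x\in D).\tag{2}$$

Every vector lies below a positive multiple of $\mathbf 1$. Hence $v$ is t-stable if and only if the sequence $(f'_v)^k(\mathbf 1)$ is bounded. In that case every $P\in\partial f(v)$ is stable, because $P^k\mathbf 1\le(f'_v)^k(\mathbf 1)$.

**Nonnegative matrices** [4, Ch. 2]. The spectrum of $P\ge0$ is the union of the spectra of the blocks $P_{KK}$ over its classes. Passing to a principal submatrix cannot increase $\rho$. So, for stable $P$:

$$\text{a strongly connected node set }K\text{ with }\rho(P_{KK})\ge1\text{ lies in a critical class.}\tag{3}$$

A matrix $A\ge0$ has $\rho(A)\ge1$ if $Aa\ge a$ or $aA\ge a$ for some nonzero vector $a\ge0$, since then $A^k\not\to0$.

By the Perron–Frobenius theorem, an irreducible nonnegative matrix of spectral radius $1$ has positive left and right fixed vectors. Its eigenvalues of modulus $1$ are the $\gamma$-th roots of unity, where $\gamma$ is the cyclicity of its graph.

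The *Perron vectors* of a critical class $K$ of $P$ are such left and right fixed vectors $m,u$ of $P_{KK}$, extended by zero. They satisfy $mP\ge m$ and $Pu\ge u$.

## 3. Uniqueness

**Lemma 1.** *Let $P\ge0$ be stable.*

*(a) If $Pz\le z$ or $Pz\ge z$, then $Pz=z$ at every critical node.*

*(b) Let $0\le d\le Pd$. If $i$ is critical, $d_i=0$ and $i\to j$ is an arc, then $d_j=0$.*

*(c) If $0\le d\le Pd$ and $d\ne0$, then $d$ is positive on some critical class.*

*Proof.* (a) Changing sign if necessary, assume that $e=z-Pz\ge0$. For the left Perron vector $m$ of a critical class,

$$N\,me\le\sum_{k=0}^{N-1}mP^ke=m(z-P^Nz).$$

The right side is bounded in $N$. So $me=0$, and $e$ vanishes on the class.

(b) By (a), $0=d_i=(Pd)_i\ge P_{ij}d_j$.

(c) Among the classes on which $d$ is not identically zero, choose one, $K$, from which none of the others can be reached. Then $d_K\le P_{KK}d_K$, so $K$ is critical. By (b), $d$ has no zero on $K$. ∎

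Taking $d$ in (b) to be a right Perron vector shows that no arc joins two different critical classes. Thus $G^c(P)$ is the disjoint union of the graphs of the critical blocks $P_{KK}$.

**Lemma 2.** *Suppose that $x\le f(x)$, $f(y)\le y$, and $P\in\partial f(x)$ is stable. Then $d=(x-y)^+$ satisfies $d\le Pd$. Moreover, at every critical node $i$ of $P$,*

$$f_i(y)=y_i\qquad\text{and}\qquad P_i\in\partial f_i(y).$$

*Proof.* We have

$$P(y-x)\le f(y)-f(x)\le f(y)-x\le y-x.$$

Hence $x-y\le P(x-y)\le Pd$. Since $Pd\ge0$, this gives $d\le Pd$.

By Lemma 1(a), the three displayed inequalities are equalities at $i$. The last says that $f_i(y)=y_i$. The first says that the affine minorant $f_i(x)+P_i(\,\cdot-x)$ of $f_i$ also touches $f_i$ at $y$. ∎

**Proof of (I).** Let $v,w\in E_t$, and let $K$ be a critical class of some $P\in\partial f(v)$. By Lemma 2, the rows $P_i$ with $i\in K$ can be completed to a matrix $Q\in\partial f(w)$. As $Q_{KK}=P_{KK}$, fact (3) shows that the graph of this block lies in $G(w)$. Thus $G(v)\subseteq G(w)$, and equality follows by symmetry.

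Now let $f(y)\le y$ and $v\le y$ on $S$. The vector $d=(v-y)^+$ vanishes on $S$. By Lemma 2, it satisfies $d\le Pd$ for *every* $P\in\partial f(v)$. By Lemma 1(b), its zeros propagate along every arc of $G$, so $d=0$ on $C$. By Lemma 1(c), $d=0$. ∎

## 4. Structure

Call $z\in D$ a *barrier* if there is a constant $M\ge1$ such that, for each $k\ge0$,

$$f^k(z+\varepsilon\mathbf 1)\le z+M\varepsilon\mathbf 1\quad\text{for all sufficiently small }\varepsilon>0.\tag{4}$$

The threshold for $\varepsilon$ may depend on $k$, but $M$ may not. Let $B$ be the set of barriers. Three properties follow directly from the definition.

- *A barrier satisfies $f(z)\le z$, so its orbit decreases.* Take $k=1$ and let $\varepsilon\to0$.
- *A fixed point is a barrier if and only if it is t-stable.* Both conditions say that the vectors $(f^k)'_z(\mathbf 1)$ are bounded. To obtain (4), take $M$ strictly larger than all their entries.
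- *$B$ is convex, and is closed under $\wedge$ if $D$ is downward.* Let $x,y$ satisfy (4) with a common $M$. Then their convex combinations satisfy it because $f^k$ is convex, and $x\wedge y$ satisfies it because $f^k$ is monotone.

**Lemma 3.** *If $z$ is a barrier and $f^k(z)\to w\in D$, then $w\in E_t$.*

*Proof.* By continuity, $w$ is fixed. Put $h=f'_w$ and $d=z-w\ge0$. If $d_i=0$, then for small $\varepsilon$,

$$f^k_i(w+\varepsilon\mathbf 1)\le f^k_i(z+\varepsilon\mathbf 1)\le w_i+M\varepsilon.$$

Therefore

$$h^k(\mathbf 1)_i\le M\quad\text{for all }k,\text{ whenever }d_i=0.\tag{5}$$

By (1) applied to $f^k$, we have $h^k(d)\le f^k(z)-w$. The right side lies between $0$ and $d$ and tends to $0$. So $h^s(d)\le d/2$ for some $s\ge1$. Choose $a>0$ such that $Mh^s(\mathbf 1)\le ad/2$ on the support of $d$. We claim that

$$h^{ks}(\mathbf 1)\le M\mathbf 1+ad\qquad\text{for all }k\ge0.$$

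This is clear for $k=0$, and it holds off the support of $d$ by (5). If it holds for $k$, then on the support of $d$,

$$h^{(k+1)s}(\mathbf 1)\le Mh^s(\mathbf 1)+a\,h^s(d)\le ad.$$

This proves the claim. Applying $h,\dots,h^{s-1}$ to it bounds the whole orbit of $\mathbf 1$. ∎

**Proof of (II).** Fix $v\in E_t$ and let $z\in B$. The orbit of $z$ decreases, and it is bounded below by (2). Its limit $f^\omega(z)$ lies in $D$, since $D$ is downward. It lies in $E_t$ by Lemma 3.

Apply Lemma 2 with $x=v$, $y=f^k(z)$ and each $P\in\partial f(v)$. This gives $f^{k+1}(z)=f^k(z)$ on $C$, so $r(f^\omega(z))=r(z)$. Since also $E_t\subseteq B$, we obtain

$$r(E_t)=r(B).$$

The set on the right is convex and closed under $\wedge$. By (I), $x\le y$ is equivalent to $r(x)\le r(y)$ for $x,y\in E_t$. So $r$ is an order isomorphism onto this set. Finally, $x\wedge_f y=f^\omega(x\wedge y)$ lies in $E_t$ and restricts to $r(x)\wedge r(y)$, so it is the infimum of $x$ and $y$. ∎

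## 5. Periods and convergence

In the next two lemmas, fix $v\in E_t$. The first lemma controls the coordinates in $C$, and the second passes from these to all coordinates.

**Lemma 4.** *If the orbit of $x$ is bounded, then $f^{kc}(x)_i$ converges as $k\to\infty$, for every $i\in C$.*

*Proof.* We first build $P\in\partial f(v)$ with $G^c(P)=G$. Choose finitely many matrices $Q^{(\alpha)}\in\partial f(v)$, each with a critical class $K_\alpha$, so that the graphs of these classes cover $G$. Let $m^{(\alpha)}$ be the left Perron vector of $K_\alpha$. Then $m=\sum_\alpha m^{(\alpha)}$ has support $C$. Define

$$P_i=\frac1{m_i}\sum_\alpha m_i^{(\alpha)}Q_i^{(\alpha)}\in\partial f_i(v)\qquad(i\in C),$$

and choose the other rows $P_i\in\partial f_i(v)$ arbitrarily. The graph of $P$ contains $G$.

Let $K$ be a strongly connected component of $G$. Each $K_\alpha$ is contained in $K$ or disjoint from it, so

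$$\sum_{i\in K}m_iP_i=\sum_{K_\alpha\subseteq K}m^{(\alpha)}Q^{(\alpha)}\ge\sum_{K_\alpha\subseteq K}m^{(\alpha)}.$$

Thus $m_KP_{KK}\ge m_K$, and by (3), $K$ lies in a critical class of $P$. Since this holds for every $K$, we have $mP\ge m$ and $G\subseteq G^c(P)$. The reverse inclusion holds by the definition of $G$.

It follows that every eigenvalue of $P$ of modulus $1$ is a $c$-th root of unity. As $P$ is stable, these eigenvalues have trivial Jordan blocks and all others have modulus less than $1$. Hence $P^{kc}$ converges to a matrix $\Pi$ satisfying

$$\Pi\ge0,\qquad\Pi^2=\Pi,\qquad m\Pi\ge m.$$

Let $a$ and $b$ be limit points of the bounded sequence $z(k)=f^{kc}(x)-v$. By (2), $z(l)\ge P^{(l-k)c}z(k)$ for $l\ge k$. Letting $l\to\infty$ and then $k\to\infty$ along suitable subsequences gives $a\ge\Pi b$. Hence $\Pi a\ge\Pi b$, and by symmetry $\Pi a=\Pi b$.

Taking $b=a$ gives $a-\Pi a\ge0$, so

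$$0\le m(a-\Pi a)\le m\Pi(a-\Pi a)=0.$$

Thus $a=\Pi a$ on $C$, and likewise $b=\Pi b$ on $C$. All limit points therefore agree on $C$. ∎

**Lemma 5.** *Let $x(t),y(t)\in D$, indexed by $t\in\mathbb Z/p\mathbb Z$, satisfy*

$$x(t+1)\le f(x(t)),\qquad f(y(t))\le y(t+1).\tag{6}$$

*Suppose that $A(p-1)\cdots A(0)$ is stable for some choice of $A(t)\in\partial f(x(t))$. If $x(t)\le y(t)$ on $C$ for all $t$, then $x(t)\le y(t)$ for all $t$.*

*Proof.* Define a convex monotone map $F:D^p\to D^p$ and a matrix $P$ by

$$F(z)(t+1)=f(z(t)),\qquad (Pu)(t+1)=A(t)u(t).$$

Then $x\le F(x)$, $F(y)\le y$ and $P\in\partial F(x)$. Also, $F$ fixes $V=(v,\dots,v)$. Each nonzero block of $P^k$ is a power of $A(p-1)\cdots A(0)$ with fewer than $p$ extra factors on each side. So $P$ is stable.

Suppose that $x\not\le y$. By Lemmas 2 and 1(c), $P$ has a critical class $K$ such that $x_i(t)>y_i(t)$ for all $(i,t)\in K$. Let $u$ be its right Perron vector.

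By Lemma 2 applied to $x$ and $V$, the rows of $P$ indexed by $K$ are also subgradients at $V$. Hence $u\le Pu\le F'_V(u)$ on $K$, while $u=0\le F'_V(u)$ off $K$. In other words,

$$u(t+1)\le f'_v(u(t))\qquad\text{for all }t.$$

The nonzero vector $\bar u=\max_t u(t)$ therefore satisfies $0\le\bar u\le f'_v(\bar u)=Q\bar u$ for some $Q\in\partial f(v)$. By Lemma 1(c), $\bar u_i>0$ for some $i\in C$. Then $(i,t)\in K$ for some $t$, which contradicts $x_i(t)\le y_i(t)$. ∎

**Proof of (III).** Let $\xi$ be t-stable of period $p$. Put $x(t)=f^t(\xi)$ and $y(t)=x(t+c)$. The sequence $k\mapsto x(t+kc)$ is periodic, and it converges on $C$ by Lemma 4. So $x(t)=y(t)$ on $C$.

Choose any $A(t)\in\partial f(x(t))$. Composing the subgradient inequalities shows that $A(p-1)\cdots A(0)\in\partial f^p(\xi)$, so this product is stable. Lemma 5 now gives

$$\xi=x(0)\le x(c)\le x(2c)\le\dots\le x(pc)=\xi.$$

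Hence $f^c(\xi)=\xi$, and $p$ divides $c$.

The components of $G$ are disjoint, and the cyclicity of each is at most its number of nodes. So $c$ is the order of a permutation $\sigma$ on $n$ letters, and $p$ is the order of $\sigma^{c/p}$. ∎

**Proof of (IV).** The map $\hat f$ is monotone and positively homogeneous. For $0<\theta<1$, convexity gives

$$f(x+u)\le(1-\theta)f\big(x/(1-\theta)\big)+\theta f(u/\theta).$$

Letting $\theta\to0$ yields $f(x+u)\le f(x)+\hat f(u)$. Consequently,

$$Au\le f'_x(u)\le\hat f(u)\quad(A\in\partial f(x)),\qquad f^k(x+u)\le f^k(x)+\hat f^k(u).$$

Choose $M$ with $\hat f^k(\mathbf 1)\le M\mathbf 1$ for all $k$. The inequalities on the left show that every fixed point is t-stable. They also show that every product of subgradients, taken at any points, has row sums at most $M$. In particular, every such product is stable.

The inequality on the right gives $\|f^k(x)-f^k(y)\|_\infty\le M\|x-y\|_\infty$. Thus every periodic orbit is Lyapunov stable. Since $f$ has a fixed point, every orbit is bounded.

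Given $z\in\mathbb R^n$, define coordinatewise

$$x(t)=\limsup_{k\to\infty}f^{kc+t}(z),\qquad y(t)=\liminf_{k\to\infty}f^{kc+t}(z)\qquad(t\in\mathbb Z/c\mathbb Z).$$

These sequences satisfy (6) because $f$ is monotone and continuous. They agree on $C$ by Lemma 4. Lemma 5 gives $x(t)\le y(t)$, so each sequence $f^{kc+t}(z)$ converges. By continuity, the limits form a periodic orbit whose period divides $c$. ∎

**Remark** (cf. [2, Corollary 7.6]). If $D$ is downward, the assumption $E_t\ne\emptyset$ in (III) follows from the existence of the t-stable periodic point $\xi$.

Indeed, put $x(t)=f^t(\xi)$. By the chain rule, $(f^k)'_{x(t)}$ is an iterate of $(f^p)'_\xi$ with fewer than $p$ extra factors on each side. So some $M\geq 1$ strictly exceeds all entries of all the vectors $(f^k)'_{x(t)}(\mathbf 1)$. For $z=\bigwedge_t x(t)$, each $k$, and small $\varepsilon$,

$$f^k(z+\varepsilon\mathbf 1)\le\bigwedge_t\big(x(t+k)+M\varepsilon\mathbf 1\big)=z+M\varepsilon\mathbf 1.$$

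Thus $z$ is a barrier. Its decreasing orbit is bounded below, by (2) applied to $f^p$ at $\xi$. By Lemma 3, its limit lies in $E_t$.

## References

1. M. Akian and S. Gaubert, Spectral theorem for convex monotone homogeneous maps, and ergodic control, *Nonlinear Anal.* 52 (2003), 637–679. arXiv:math/0110108.
2. M. Akian, S. Gaubert and B. Lemmens, Stability and convergence in discrete convex monotone dynamical systems, *J. Fixed Point Theory Appl.* 9 (2011), 295–325. Numbering follows arXiv:1003.5346.
3. G. Barles and B. Perthame, Exit time problems in optimal control and vanishing viscosity method, *SIAM J. Control Optim.* 26 (1988), 1133–1148.
4. A. Berman and R. J. Plemmons, *Nonnegative Matrices in the Mathematical Sciences*, SIAM, 1994.
5. C. Derman, *Finite State Markovian Decision Processes*, Academic Press, 1970.
6. E. Gershuni, Closed-walk criteria for equations and inequalities on graphs, arXiv:2612.11522 (2026).
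7. B. Lins, Convergence of iterates in nonlinear Perron–Frobenius theory, arXiv:2207.14098 (2022).
8. R. D. Nussbaum, Convexity and log convexity for the spectral radius, *Linear Algebra Appl.* 73 (1986), 59–122.
9. R. D. Nussbaum, Omega limit sets of nonexpansive maps: finiteness and cardinality estimates, *Differential Integral Equations* 3 (1990), 523–540.
10. R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
11. U. G. Rothblum, Algebraic eigenspaces of nonnegative matrices, *Linear Algebra Appl.* 12 (1975), 281–292.
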